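# The conditioned local limit theorem via the sine transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Grama and Xiao's local limit theorem for a non-lattice random walk killed below zero, including its moderate deviation range. The sine transform of the killed walk satisfies a first-order scalar recursion. We solve it and apply Fourier inversion. No Brownian coupling and no conditioned integral limit theorem is needed. Under a moment of order $2+\delta$, the proof reaches end points $\sigma\sqrt{qn\log n}$ for every $q<\min(\delta,1)$. For $\delta\le1$ this threshold is optimal.

## 1. Results

Let $X,X_1,X_2,\dots$ be i.i.d. and non-lattice, that is, not supported on any set $a+h\mathbb Z$. Assume
$$\mathbb EX=0,\qquad \mathbb EX^2=\sigma^2>0,\qquad \mathbb E|X|^{2+\delta}<\infty\quad\text{for some }\delta>0 .$$
Put $S_n=X_1+\dots+X_n$ and, for $x\ge0$,
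$$\tau_x=\inf\{k\ge1:x+S_k<0\},\qquad V(x)=-\mathbb ES_{\tau_x}.$$
Define $\tau^*_x$ and $V^*$ in the same way for the walk $-S_n$. The heat kernel of the half-line is
$$p_n(v,y)=\frac{e^{-(v-y)^2/2\sigma^2n}-e^{-(v+y)^2/2\sigma^2n}}{\sigma\sqrt{2\pi n}}
=\frac{2e^{-(v^2+y^2)/2\sigma^2n}}{\sigma\sqrt{2\pi n}}\sinh\frac{vy}{\sigma^2n}.\tag{1}$$

Target functions $f$ are Borel and vanish on $(-\infty,0)$. Such an $f$ is *directly Riemann integrable* (dRi) if it is Riemann integrable on bounded intervals and $\sum_{j\ge0}\sup_{[j,j+1]}|f|<\infty$.

**Theorem 1.** *Fix $A\ge1$ and $0<q<\min(\delta,1)$. The following hold as $n\to\infty$, uniformly in*
$$0\le x\le A\sqrt n,\qquad \sqrt n/A\le y\le\sigma\sqrt{qn\log n}.\tag{2}$$

*(a) For every dRi function $f$,*
$$\mathbb E[f(x+S_n-y);\tau_x>n]=p_n(V(x),y)\Big(\int f+o(1)\Big).$$

*(b) For any $\Delta_0>0$ and $\beta_n\to0$, uniformly also in $\Delta_0\le\Delta\le\beta_n n/y$,*
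$$\mathbb P(x+S_n\in[y,y+\Delta],\ \tau_x>n)\sim\Delta\,p_n(V(x),y).$$

Let $\phi^+(s)=se^{-s^2/2}$. By (1),
$$p_n(v,y)=p_n(y,v)\sim\frac{2v}{\sqrt{2\pi}\,\sigma^2n}\,\phi^+\Big(\frac y{\sigma\sqrt n}\Big)\qquad\text{if } \frac v{\sqrt n}\to0,\ \ \frac{vy}n\to0.\tag{3}$$
Since $V(x)\asymp1+x$, part (a) gives
$$\mathbb E[f(x+S_n-y);\tau_x>n]=\frac{2V(x)}{\sqrt{2\pi}\,\sigma^2n}\,\phi^+\Big(\frac y{\sigma\sqrt n}\Big)\Big(\int f+o(1)\Big)$$
uniformly in each of the following ranges, for any $\eta>0$:

- $x\le\alpha_n\sqrt n$ and $\eta\sqrt n\le y\le\eta^{-1}\sqrt n$, where $\alpha_n\to0$;
- $x\le n^{1/2-\varepsilon}$ and $\eta\sqrt n\le y\le\sigma\sqrt{qn\log n}$, where $\varepsilon>0$ and $q<\min(\delta,1)$.

This is the main theorem of Grama and Xiao [GX1, Theorem 1.1] in full. Their threshold for $q$ is unspecified, and they also assume $\int(1+u)f(u)\,du<\infty$. Part (b) gives their Theorem 1.2 in the same way. Their Theorems 1.5 and 1.6 are the case $x\asymp\sqrt n$; see the end of §4.

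The same estimate, applied once more to the reversed walk, handles end points near the boundary.

**Theorem 2.** *Fix $A\ge1$ and suppose that $(1+u)f(u)$ is dRi. Uniformly in $0\le x,y\le A\sqrt n$,*
$$\mathbb E[f(x+S_n-y);\tau_x>n]=p_n(V(x),V^*(y))\Big(\int_0^\infty f(u)\frac{V^*(y+u)}{V^*(y)}\,du+o(1)\Big).$$

This yields Theorems 1.3, 1.4, 1.7 and 1.8 of [GX1], with one correction. In Theorems 1.3 and 1.7 the weighted integrability of $f$ has to be required in the dRi sense. Section 6 shows that the Lebesgue sense is not enough.

### Previous proofs

For $x,y=O(\sqrt n)$, local asymptotics were obtained through fluctuation theory, under weaker moment assumptions, by Caravenna [C], Vatutin and Wachtel [VW] and Doney [D]. These results do not reach moderate deviations.

Denisov and Wachtel [DW1] deduce the local theorem from a conditioned integral limit theorem and the ordinary local limit theorem. A simplified account for lattice walks is in [DW2, §7]. The proof in [GX1] makes this route quantitative. It first proves two conditioned integral theorems with rates, using Sakhanenko's coupling. It then proves separate upper and lower local bounds for each regime of $x$.

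The later paper [GX3] unifies the regimes by the same method, starting from the Berry–Esseen theorem of [GX2]. It also treats lattice walks and $x\gg\sqrt n$, which we do not. Its moderate deviation range, as stated for lattice walks in its Theorem 3.2, corresponds to $q<\delta/(4(3+\delta))$.

Denisov, Tarasov and Wachtel [DTW1, DTW2] avoid coupling in the *integral* theorem by a generalised reflection principle, assuming a third moment. Green and Sawhney [GS] adapt this argument to one particular walk and then pass from the integral theorem to the local one. Tarasov [T] obtains local expansions for integer-valued walks with at least three moments.

### What is new

The new step is Proposition 4, an estimate for $\mathbb E[\sin t(x+S_n);\tau_x>n]$. It plays the role that $(\mathbb Ee^{itX})^n\approx e^{-n\sigma^2t^2/2}$ plays in the classical local limit theorem. It replaces both the conditioned integral theorem and the passage from integral to local. Upper and lower bounds, and all starting points in (2), are treated together. To my knowledge the range $q<\min(\delta,1)$ is also new.

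Taking the sine transform is the Fourier form of the reflection used in [DTW1]. The upper bounds in §2 are standard: the correlation argument is from [DSW, Lemma 25], and the others follow [DW1] and [DTW2, §2]. Lemma 5 is Breiman's device [B, Chapter 10]. We include proofs of all of these.

## 2. Elementary upper bounds

By scaling, take $\sigma=1$. Replace $\delta$ by $\min(\delta,1)$ and fix $\gamma\in(0,\delta)$. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on the law of $X$ and on fixed parameters and test functions. They never depend on $n,k,x,y,t$. Write
$$W_n=x+S_n,\qquad \tau=\tau_x,\qquad R=-W_\tau>0,\qquad V=V(x)=x+\mathbb ER .$$

We use four textbook facts.

- **Ladder heights.** The strict descending ladder heights of a centred walk with finite variance have finite mean [F, XVIII.5]. The variable $-S_{\tau_x}$ is the first point beyond $x$ of their renewal process. By Wald's identity and the elementary renewal theorem, $V$ is therefore finite, positive and nondecreasing, and $V(x)\sim x$ as $x\to\infty$. In particular $V(x)\asymp1+x$. The same holds for $V^*$.
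- **Harris's inequality.** Two square-integrable, coordinatewise nondecreasing functions of independent random variables have nonnegative covariance [EPW].
- **Concentration.** $\sup_z\mathbb P(S_n\in[z,z+1])\lesssim n^{-1/2}$ [P, Chapter III].
- **The characteristic function.** Let $\varphi(t)=\mathbb Ee^{itX}$. Non-latticity gives $|\varphi(t)|<1$ for $t\ne0$. With Taylor's formula, it follows that for every $K$ there is $c>0$ such that
$$|\varphi(t)|\le e^{-ct^2},\qquad|\varphi(t)-e^{-t^2/2}|\lesssim|t|^{2+\gamma}\qquad(|t|\le K).\tag{4}$$

**Lemma 3.** *Let $\alpha,\theta\in[0,1]$ and $0\le r\le1+\delta-\theta$. For $n\ge1$ and $x,y\ge0$,*
$$\mathbb P(\tau>n)\lesssim Vn^{-1/2},\tag{5}$$
$$\mathbb P(W_n\in[y,y+1],\ \tau>n)\lesssim V^\alpha(1+y)^\theta n^{-(1+\alpha+\theta)/2},\tag{6}$$
$$\mathbb E[R^r;\tau=n]\lesssim V^\alpha n^{-(1+\alpha+\theta)/2}.\tag{7}$$

*Proof.* Both $S_n^+$ and $\mathbf 1_{\{\tau>n\}}$ are nondecreasing in $X_1,\dots,X_n$. Harris's inequality and optional stopping give
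$$\mathbb ES_n^+\;\mathbb P(\tau>n)\le\mathbb E[W_n;\tau>n]=x+\mathbb E[R;\tau\le n]\le V.$$
The central limit theorem gives $\mathbb ES_n^+\gtrsim\sqrt n$, and (5) follows.

Since $V\gtrsim1$ and $R\le|X_\tau|$, the other two bounds are trivial for $n\le2$. Let $n\ge3$ and $m=\lfloor n/3\rfloor$. The event in (6) implies both $\tau>m$ and
$$y+1-(X_n+\dots+X_{n-j+1})\ge0\qquad(1\le j\le m).$$
These two conditions concern the first $m$ and the last $m$ steps respectively. Given those steps, the sum of the middle steps must lie in an interval of length one. The probability in (6) is therefore
$$\lesssim n^{-1/2}\,\mathbb P(\tau>m)\,\mathbb P(\tau^*_{y+1}>m).$$
Now apply (5) to both walks and use $\min(1,s)\le s^\alpha$ and $\min(1,s)\le s^\theta$.

On $\{\tau=n\}$ we have $\tau>n-1$, $W_{n-1}\le|X_n|$ and $R\le|X_n|$. Condition on $X_n$ and sum (6), at time $n-1$, over the integers $0\le y\le|X_n|$. This gives
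$$\mathbb E[R^r;\tau=n]\lesssim V^\alpha n^{-(1+\alpha+\theta)/2}\,\mathbb E(1+|X|)^{r+1+\theta},$$
and the last moment is finite. ∎

Take $(r,\alpha,\theta)=(0,1,1)$ and $(1,1,\gamma)$ in (7) to get
$$\mathbb P(\tau=n)\lesssim Vn^{-3/2},\qquad\mathbb E[R;\tau=n]\lesssim Vn^{-1-\gamma/2}.\tag{8}$$
Take $(1+\gamma,1,\delta-\gamma)$ and $(1,1-\gamma,\delta)$, and sum over $n$, to get
$$\mathbb ER^{1+\gamma}\lesssim V,\qquad\mathbb ER\lesssim V^{1-\gamma}.\tag{9}$$

## 3. The sine transform

**Proposition 4.** *Fix $K>0$. For all $x\ge0$, $n\ge1$ and $|t|\le K$,*
$$\Big|\mathbb E[\sin(tW_n);\tau>n]-e^{-nt^2/2}\sin(tV)\Big|\lesssim\frac{V|t|}{n^{\gamma/2}(1+nt^2)}.$$

*Proof.* By oddness, assume $0<t\le K$. Put
$$\lambda=e^{-t^2/2},\qquad b_n=\frac1{1+nt^2},\qquad F_n=\mathbb E[e^{itW_n};\tau>n],\qquad a_n=\operatorname{Im}F_n .$$
For each fixed $c>0$,
$$(1+nt^2)e^{-cnt^2}\lesssim b_n,\qquad\frac1n\sum_{j=0}^{n-1}e^{-cjt^2}\lesssim b_n.\tag{10}$$
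Taking one step and removing the paths killed at that step gives
$$F_k=\varphi(t)F_{k-1}-\mathbb E[e^{-itR};\tau=k],\qquad F_0=e^{itx}.\tag{11}$$

*Step 1: decay of $F_n$.* Iterate (11) from $m=\lceil n/2\rceil$ to $n$. By (4), (5), (8) and (10),
$$|F_n|\le|\varphi(t)|^{n-m}\,\mathbb P(\tau>m)+\sum_{m<k\le n}|\varphi(t)|^{n-k}\,\mathbb P(\tau=k)\lesssim Vn^{-1/2}b_n.$$
Since $|F_0|=1$, it follows that $|F_{k-1}|\lesssim Vk^{-1/2}b_k$ for all $k\ge1$.

*Step 2: the recursion for $a_n$.* Let $e_k=a_k-\lambda a_{k-1}$. Take imaginary parts in (11) and use (4) and Step 1:
$$e_k=\mathbb E[\sin(tR);\tau=k]+O\big(Vt^{2+\gamma}k^{-1/2}b_k\big).\tag{12}$$
By (8) and $b_k\le(kt^2)^{-(1+\gamma)/2}$, the two terms obey the same bound, and
$$|e_k|\lesssim Vt\,k^{-1-\gamma/2}.$$
Set $B=\sin(tx)+\sum_{k\ge1}e_k$. Solving the recursion gives $a_n=\lambda^n\sin(tx)+\sum_{k\le n}\lambda^{n-k}e_k$. Hence
$$a_n-\lambda^nB=\sum_{k\le n/2}(\lambda^{n-k}-\lambda^n)e_k+\sum_{n/2<k\le n}\lambda^{n-k}e_k-\lambda^n\sum_{k>n/2}e_k .$$
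In the first sum, $0\le\lambda^{n-k}-\lambda^n\le kt^2\lambda^{n/2}$. Bounding the three sums in order and using (10), we get
$$|a_n-\lambda^nB|\lesssim Vt\,n^{-\gamma/2}\Big(nt^2\lambda^{n/2}+\frac1n\sum_{j=0}^{n-1}\lambda^j+\lambda^n\Big)\lesssim Vt\,n^{-\gamma/2}b_n.\tag{13}$$

*Step 3: the constant $B$.* We have $\sum_{k\ge1}k^{-1/2}b_k\le\int_0^\infty s^{-1/2}(1+st^2)^{-1}ds=\pi/t$. Summing (12) therefore gives
$$B=\sin(tx)+\mathbb E\sin(tR)+O(Vt^{1+\gamma}).$$
Let $\rho(s)=s-\sin s$, so that $0\le\rho'(s)\le2s^\gamma$ for $s\ge0$. Because $V=x+\mathbb ER$, the linear terms cancel:
$$\sin(tx)+\mathbb E\sin(tR)-\sin(tV)=\rho(tV)-\rho(tx)-\mathbb E\rho(tR).$$
The right side has modulus at most $2t^{1+\gamma}(V^\gamma\,\mathbb ER+\mathbb ER^{1+\gamma})$. By (9) this is $O(Vt^{1+\gamma})$. Thus, by (10),
$$\lambda^n|B-\sin(tV)|\lesssim Vt\,n^{-\gamma/2}(nt^2)^{\gamma/2}\lambda^n\lesssim Vt\,n^{-\gamma/2}b_n .$$
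Together with (13), this proves the proposition. ∎

## 4. Proof of Theorem 1

### Fourier inversion

Let $\mathcal G$ be the set of Schwartz functions $g:\mathbb R\to\mathbb C$ whose transform $\hat g(t)=\int e^{-itu}g(u)\,du$ has compact support. Fourier inversion, applied to $g\in\mathcal G$ and to the normal density, gives
$$g(w-y)-g(-w-y)=\frac i\pi\int\hat g(t)e^{-ity}\sin(tw)\,dt,\tag{14}$$
$$p_n(w,y)=\frac i\pi\int e^{-nt^2/2}e^{-ity}\sin(tw)\,dt=\frac1\pi\int e^{-nt^2/2}\sin(ty)\sin(tw)\,dt.\tag{15}$$

Let $y\ge0$ and $n\ge2$. Put $w=W_n$ in (14), take the expectation on $\{\tau>n\}$, and make three changes.

1. Drop the term $g(-W_n-y)$. It is $O((1+W_n)^{-3})$, so by (6) with $\alpha=\theta=1$ the cost is $O(Vn^{-3/2})$.
2. Replace $\mathbb E[\sin(tW_n);\tau>n]$ by $e^{-nt^2/2}\sin(tV)$. By Proposition 4, with $\operatorname{supp}\hat g\subset[-K,K]$, the cost is
$$\lesssim Vn^{-\gamma/2}\int_0^K\frac{t\,dt}{1+nt^2}\lesssim Vn^{-1-\gamma/2}\log n.$$
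3. Replace $\hat g(t)$ by $\hat g(0)=\int g$. The cost is $\lesssim V\int t^2e^{-nt^2/2}dt\lesssim Vn^{-3/2}$.

By (15) we obtain, for each $g\in\mathcal G$ and uniformly in all $x,y\ge0$,
$$\mathbb E[g(W_n-y);\tau>n]=p_n(V,y)\int g+O\big(Vn^{-1-\gamma/2}\log n\big).\tag{16}$$

### From smooth to general targets

Fix a strictly positive $g_0\in\mathcal G$. For example, take any nonzero $g\in\mathcal G$ and convolve $|g|^2$ with a normal density.

**Lemma 5.** *Let $\mu_n$ be finite measures on $\mathbb R$ with $\int g\,d\mu_n\to\int g$ for all $g\in\mathcal G$. Then the same convergence holds for every Riemann integrable Borel function $g$ of compact support.*

*Proof.* Each function $e^{isu}g_0(u)$ lies in $\mathcal G$. By Lévy's continuity theorem, $g_0\,d\mu_n\to g_0\,du$ weakly. Test this against $g/g_0$, which is bounded and almost everywhere continuous. ∎

*Proof of Theorem 1(a).* Choose $\gamma\in(q,\delta)$. It suffices to treat an arbitrary sequence $(x,y)=(x_n,y_n)$ satisfying (2). Then $V\lesssim\sqrt n$, so (1) and $\sinh s\ge s$ give
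$$p_n(V,y)\gtrsim Vn^{-1-q/2}.$$
The error in (16) is therefore $o(p_n(V,y))$, and Lemma 5 applies to
$$\mu_n(du)=\mathbb P(W_n-y\in du,\ \tau>n)\big/p_n(V,y).$$
This proves (a) when $f$ has compact support.

For the tail of $f$, use $0<\coth s\le1+1/s$ for $s>0$. When $z\ge\sqrt n/A$ it gives
$$\partial_z\log p_n(V,z)=-\frac zn+\frac Vn\coth\frac{Vz}n=-\frac zn+O(n^{-1/2}).$$
Hence, for all $u\ge0$,
$$\frac{p_n(V,y+u)}{p_n(V,y)}=\exp\Big(-\frac{yu}n-\frac{u^2}{2n}+O\Big(\frac u{\sqrt n}\Big)\Big)\lesssim1.\tag{17}$$
Since $\mathbf 1_{[0,1]}\lesssim g_0$, applying (16) at the point $y+j$ gives $\mu_n[j,j+1]\lesssim1$, uniformly in $n$ and $j\ge0$. Thus
$$\int_{[M,\infty)}|f|\,d\mu_n\lesssim\sum_{j\ge M}\sup_{[j,j+1]}|f|,$$
which tends to $0$ as $M\to\infty$. ∎

*Proof of Theorem 1(b).* Fix $h\in(0,\Delta_0)$ and let $N=\lfloor\Delta/h\rfloor$. Consider the intervals $[y+jh,y+(j+1)h)$ for $0\le j\le N$. They cover $[y,y+\Delta]$, and the first $N$ lie inside it.

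Since $\Delta=o(\sqrt n)$, part (a) applies to all of them after a slight increase of $q$. Since $\Delta y/n\to0$, (17) shows that each has probability $(1+o(1))\,h\,p_n(V,y)$ on $\{\tau>n\}$, uniformly in $j$. Sum over $j$, and then let $h\to0$. ∎

Finally, suppose $x\asymp\sqrt n$ in (2). For $x\le v\le V(x)$ the same differentiation gives $|\partial_v\log p_n(v,y)|\lesssim\sqrt{(\log n)/n}$. By (9), $V(x)-x\lesssim n^{(1-\gamma)/2}$. So $p_n(V(x),y)\sim p_n(x,y)$, which is the form stated in [GX1, Theorems 1.5 and 1.6].

## 5. Proof of Theorem 2

Let $m=\lfloor n/2\rfloor$, $l=n-m$, and $S_j^*=S_{n-j}-S_n$ for $0\le j\le l$. The walk $S^*$ has the law of $-S$ and is independent of $X_1,\dots,X_m$. For $z\ge0$ put
$$E_z=\{z+S_j^*\ge0\text{ for all }j\le l\},\qquad\nu_{n,z}(du)=\mathbb P(W_n-z\in du,\ \tau>m,\ E_z).$$
Since $W_{n-j}=W_n+S_j^*$, for every $h>0$ we have
$$\nu_{n,z}[0,h)\le\mathbb P(W_n\in[z,z+h),\ \tau>n)\le\nu_{n,z+h}[-h,0).\tag{18}$$

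Now $W_n-z=W_m-(z+S_l^*)$. Condition on $S^*$, apply (16) at time $m$, and bound $\mathbb P(E_z)$ by (5). For $g\in\mathcal G$ this gives
$$\int g\,d\nu_{n,z}=\mathbb E[p_m(V,z+S_l^*);E_z]\int g+O\big(V\,V^*(z)\,n^{-(3+\gamma)/2}\log n\big).\tag{19}$$
By (15) and Proposition 4 for the walk $-S$,
$$\begin{aligned}\mathbb E[p_m(V,z+S_l^*);E_z]&=\frac1\pi\int e^{-mt^2/2}\sin(tV)\,\mathbb E[\sin(t(z+S_l^*));E_z]\,dt\\&=p_n(V,V^*(z))+O\big(V\,V^*(z)\,n^{-(3+\gamma)/2}\big).\end{aligned}\tag{20}$$
Here we used Proposition 4 and $|\sin(tV)|\le V|t|$ on $|t|\le1$. The range $|t|>1$ contributes $O(e^{-m/2})$.

Take any sequence $(x,y)=(x_n,y_n)$ in $[0,A\sqrt n]^2$, and put
$$\kappa_n=p_n(V,V^*(y)),\qquad w_n(u)=\frac{V^*(y+u)}{V^*(y)},\qquad\mu_n(du)=\frac{\mathbb P(W_n-y\in du,\ \tau>n)}{\kappa_n}.$$
The function $w_n$ is nondecreasing, and $1\le w_n(u)\lesssim1+u$ for $u\ge0$.

By (1), $p_n(v,z)=vz\,n^{-3/2}H(v/\sqrt n,z/\sqrt n)$ with $H$ positive and continuous on $[0,\infty)^2$. For fixed $u\ge0$ we have $V^*(y+u)-V^*(y)=o(\sqrt n)$, because $V^*(z)\sim z$. Therefore
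$$\kappa_n\asymp V\,V^*(y)\,n^{-3/2},\qquad p_n(V,V^*(y+u))\sim\kappa_nw_n(u).$$
By (19) and (20), Lemma 5 applies to $\nu_{n,y+u}/(\kappa_nw_n(u))$. Then (18) gives, for fixed $u\ge0$ and $h>0$,
$$h\,w_n(u)-o(1)\le\mu_n[u,u+h)\le h\,w_n(u+h)+o(1).$$

Cut a fixed interval $[a,b)\subset[0,\infty)$ into equal pieces of length $h$. The upper and lower Riemann sums of the monotone function $w_n$ differ by at most $h\,w_n(b)\lesssim h(1+b)$. Letting $h\to0$ gives $\mu_n[a,b)-\int_a^bw_n\to0$. Squeezing $f$ between step functions then gives
$$\int f\,d\mu_n-\int fw_n\to0$$
for Riemann integrable $f$ of compact support. By (6), $\mu_n[j,j+1]\lesssim1+j$, and $\int_j^{j+1}w_n$ obeys the same bound. So the convergence extends to every $f$ such that $(1+u)f(u)$ is dRi. ∎

To recover the formulas of [GX1], let $y=o(\sqrt n)$. Then (3) gives
$$p_n(V(x),V^*(y))\sim\frac{2V^*(y)}{\sqrt{2\pi}\,\sigma^2n}\,\phi^+\Big(\frac{V(x)}{\sigma\sqrt n}\Big).$$
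The last factor is equivalent to $V(x)/(\sigma\sqrt n)$ if $x=o(\sqrt n)$, and to $\phi^+(x/(\sigma\sqrt n))$ if $x\asymp\sqrt n$. If also $y\to\infty$, then $V^*(y)\sim y$ and $\int fw_n\to\int f$ by dominated convergence. This gives both parts of their Theorems 1.3 and 1.7 for our class of $f$. For $\Delta_0\le\Delta=o(y)$, the subdivision used for Theorem 1(b) gives their Theorems 1.4 and 1.8.

## 6. Two examples

**The threshold for $q$ is optimal when $\delta\le1$.** Let $\delta<\beta<q'<q$. Let $X$ be symmetric, with variance $1$ and density $\asymp(1+|u|)^{-3-\beta}$. Put $I=[\sqrt{q'n\log n},\sqrt{qn\log n}]$. If Theorem 1(a) held for this $q$, summing over unit intervals would give
$$\mathbb P(S_n\in I,\ \tau_0>n)\lesssim n^{-(1+q')/2}.\tag{21}$$

Theorem 1, summed over $y\in[\sqrt n,2\sqrt n]$, gives $\mathbb P(\tau_0>n)\gtrsim n^{-1/2}$. Doob's inequality gives $\mathbb P(\max_{k\le n}S^+_{k\wedge\tau_0}>M\sqrt n)\le V(0)/(M\sqrt n)$. So for a large fixed $M\ge2$, the walk stays in $[0,M\sqrt n]$ for $n$ steps with probability $\gtrsim n^{-1/2}$.

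For each $k\le n$, consider the event that

- the walk stays in $[0,M\sqrt n]$ before time $k$,
- $X_k$ lies in the middle third of $I$, and
- $|S_j-S_k|\le M\sqrt n$ for $k<j\le n$.

For large $n$ these events are disjoint and contained in the event in (21). By independence and Kolmogorov's inequality, each has probability $\gtrsim n^{-1/2}(n\log n)^{-1-\beta/2}$. Their total is $\gtrsim n^{-(1+\beta)/2}(\log n)^{-1-\beta/2}$, which contradicts (21).

**Weighted Lebesgue integrability does not suffice in Theorem 2.** Let $X$ be uniform on $\{1,\sqrt2,-1-\sqrt2\}$. This law is centred and non-lattice. For $j\ge1$ take $n=16^j$, $x\in\{0,4^j\}$ and $y\in\{0,j\}$. Let $A_j$ be the finite set of all values in $[4^j,4^j+1]$ that $x+S_n-y$ can take for these choices. Put
$$f=\mathbf 1_{[0,1]}+\sum_{j\ge1}2^{-j}\mathbf 1_{A_j}.$$
Then $f$ is dRi and equals $\mathbf 1_{[0,1]}$ almost everywhere, so all its Lebesgue moments are finite. For each of the choices above, Theorem 1 gives
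$$\mathbb E[f(x+S_n-y);\tau_x>n]\gtrsim2^{-j}V(x)/n.$$
The main term of Theorem 2 has the smaller order $(1+y)4^{-j}V(x)/n$. Hence Theorems 1.3 and 1.7 of [GX1] need a stronger hypothesis on $f$ than the one printed there.
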